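# A short proof of the stratified permutational Berry–Esseen bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian, Yang and Ding proved a Berry–Esseen bound for stratified linear permutation statistics that holds for any number of strata of any sizes. We derive it, with the explicit constant 368, from two short lemmas on characteristic functions. The only result we quote is Esseen's smoothing inequality. In particular, Bolthausen's theorem, which is the case of one stratum, is reproved rather than assumed.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$, and let $\Phi$ be the standard normal distribution function.

**Theorem.** *For $k=1,\dots,K$, let $A_k=(a^{(k)}_{ij})$ be a real $n_k\times n_k$ matrix with zero row and column sums. Let $\rho_1,\dots,\rho_K$ be independent uniform random permutations of $[n_1],\dots,[n_K]$. Suppose that*
$$W=\sum_{k=1}^K\sum_{i=1}^{n_k}a^{(k)}_{i\rho_k(i)}$$
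*has variance 1. Then*
$$\sup_{x\in\mathbb R}\big|\mathbb P(W\le x)-\Phi(x)\big|\le 368\sum_{k=1}^K\frac1{n_k}\sum_{i,j=1}^{n_k}\big|a^{(k)}_{ij}\big|^3 .$$

With an unspecified universal constant in place of 368, this is Theorem 1 of Tian, Yang and Ding [10]. Our matrices $A_k$ are the diagonal blocks of their standardized matrix $A^{\mathrm s}$.

### Previous results

For $K=1$, asymptotic normality is due to Hoeffding [5]. The bound is due to Bolthausen [1], who combined Stein's method with an induction. Chen and Fang [2] obtained the constant 451, and Thành obtained 90 (see [7, §1]), which is smaller than ours. Roos [7] gave a proof by characteristic functions, relying on an inequality for permanents that he proved separately [6].

For general $K$, Tuvaandorj [12] proved a central limit theorem under a Lindeberg condition. The only earlier proof of the Theorem that I know is the one in [10]. Its main steps are:

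- truncating and restandardizing the matrix;
- constructing a zero-bias coupling, whose $L^1$ error is bounded by a result quoted from [3];
- estimating the variance after rows and columns are deleted;
- proving a concentration inequality, with a lemma and computations quoted from [2] and a separate argument for small strata.

### What is new

The proof below needs none of these steps, treats strata of all sizes alike, and gives an explicit constant for every $K$.

The new ingredient is the induction in Lemma 1. It bounds the characteristic function attached to any square submatrix $B$ by $(2/3)^{h(B)}$, where $h(B)$ is a weighted count of the $2\times2$ submatrices of $B$. Deleting a row and a column lowers $h$ by at most $1/2$. Conditioning on a few values of the permutation therefore costs only a constant factor, even if it uses up the whole stratum. This gives a differential inequality for each stratum (Lemma 2), and the product rule combines the strata.

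The closest earlier argument is that of Roos for $K=1$. Lemma 1 replaces both his permanent inequality, which is numerically sharper, and his subsequent estimate for submatrices [7, Lemmas 4.2 and 4.3]. The latter gives no decay in very small strata.

Several ideas are borrowed. Estimating $\varphi'+t\varphi$ for a characteristic function $\varphi$ is the Stein–Tikhomirov method [8, 11]. Identity (2) is Stein's exchangeable-pair identity [9]. Changing a permutation in at most four places to gain independence is a device used by Bolthausen [1]. Identity (6) is a probabilistic form of the permanental identity in [7, §3], obtained here without separating cases.

### The quoted result

**Esseen's smoothing inequality** [4, §XVI.3, Lemma 2]. *If $W$ has mean zero and characteristic function $\psi$, then for every $T>0$,*
$$\sup_x|\mathbb P(W\le x)-\Phi(x)|\le\frac1\pi\int_{-T}^{T}\frac{|\psi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,T}.$$

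## 2. Notation for one stratum

In Sections 2–4, fix $t\in\mathbb R$, an integer $n\ge2$, and a real $n\times n$ matrix $A=(a_{ij})$ with zero row and column sums. For a permutation $\tau$ of $[n]$, put $S(\tau)=\sum_i a_{i\tau(i)}$. Let $\rho$ be a uniform permutation. Then $S=S(\rho)$ has mean zero. Write $\sigma^2$ for its variance and $\varphi$ for its characteristic function.

We write $(i\ j)$ for the transposition of $i$ and $j$, which is the identity if $i=j$. A *uniform pair* is a uniformly distributed ordered pair of distinct elements of $[n]$. Let $(I,J)$ be a uniform pair independent of $\rho$, and put
$$D=S(\rho)-S(\rho\circ(I\ J))=a_{I\rho(I)}+a_{J\rho(J)}-a_{I\rho(J)}-a_{J\rho(I)} .$$
Each of these four positions is uniform on $[n]^2$. By Minkowski's inequality, $\mathbb E|D|^3\le 64n^{-2}\sum_{i,j}|a_{ij}|^3$, so
$$\gamma:=\frac{n-1}4\,\mathbb E|D|^3\le\frac{16}n\sum_{i,j}|a_{ij}|^3. \tag{1}$$

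Summing $D$ over all values of $(I,J)$ gives $2nS-2\sum_{i,j}a_{ij}=2nS$. Hence $\mathbb E[D\mid\rho]=2S/(n-1)$. Replacing $\rho$ by $\rho\circ(I\ J)$ shows that $(S,D)$ and $(S-D,-D)$ have the same law. Therefore, for every function $f$,
$$\mathbb E[Sf(S)]=\frac{n-1}2\,\mathbb E[Df(S)]=\frac{n-1}4\,\mathbb E\big[D\,(f(S)-f(S-D))\big]. \tag{2}$$
Taking $f(x)=x$ gives
$$\sigma^2=\frac{n-1}4\,\mathbb E D^2. \tag{3}$$

## 3. A bound for all submatrices

Let $B$ be a square submatrix of $A$, specified by a set of rows and a set of columns. Put
$$\varphi_B=\mathbb E\exp\Big(\mathrm i t\sum_{i\text{ a row of }B}a_{i\tau(i)}\Big),$$
where $\tau$ is a uniform bijection from the rows of $B$ to its columns. Thus $\varphi_A=\varphi(t)$, and $\varphi_B=1$ if $B$ is empty.

Call a $2\times2$ submatrix a *rectangle*. Give the rectangle $Q$ with rows $i,j$ and columns $p,q$ the weight
$$w(Q)=1-|\varphi_Q|^2=\sin^2\Big(\frac t2\,(a_{ip}+a_{jq}-a_{iq}-a_{jp})\Big)\in[0,1].$$
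Define
$$h(B)=\frac1{2n(n-1)^2}\sum_{\text{rectangles }Q\text{ of }B}w(Q).$$
The normalization uses $n$ whatever the size of $B$.

A given row or column meets $n(n-1)^2/2$ rectangles of $A$, and together these contribute at most $1/4$ to $h$. Hence
$$\text{deleting $\ell$ rows and $\ell$ columns from $B$ lowers $h(B)$ by at most $\ell/2$.} \tag{4}$$

The rectangle with rows $I,J$ and columns $\rho(I),\rho(J)$ is uniform among the $\binom n2^2$ rectangles of $A$. Taylor's formula gives $\sin^2(x/2)=(1-\cos x)/2\ge x^2/4-|x|^3/12$. So, by (3),
$$h(A)=\frac n8\,\mathbb E\sin^2\frac{tD}2\ \ge\ \frac{n-1}8\,\mathbb E\sin^2\frac{tD}2\ \ge\ \frac{\sigma^2t^2}8-\frac{\gamma|t|^3}{24}. \tag{5}$$

**Lemma 1.** *Every square submatrix $B$ of $A$ satisfies $|\varphi_B|\le(2/3)^{h(B)}$.*

*Proof.* We use induction on the number $m$ of rows of $B$. If $m\le1$, then $h(B)=0$ and the claim is trivial.

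Let $m\ge2$. Let $Q$ be a uniform random rectangle of $B$, and let $B'$ be what remains of $B$ when the rows and columns of $Q$ are deleted. Then
$$\varphi_B=\mathbb E[\varphi_Q\,\varphi_{B'}].$$
To see this, generate $Q$ by choosing two rows of $B$ at random and taking their images under $\tau$ as its set of columns. Given $Q$, the restrictions of $\tau$ to $Q$ and to $B'$ are independent uniform bijections.

Put $X=h(B)-h(B')$. By (4), $0\le X\le1$. A fixed rectangle of $B$ has two rows and two columns, and each of these is deleted with probability $2/m$. The rectangle is therefore lost with probability at most $8/m$. Since $m\le n$,
$$\mathbb EX\le\frac8m\,h(B)\le\frac{8n(n-1)^2}{m^2(m-1)^2}\,h(B)=\mathbb E\,w(Q).$$

We have $|\varphi_Q|=\sqrt{1-w(Q)}\le1-w(Q)/2$. By convexity, $(3/2)^X\le1+X/2$. The induction hypothesis for $B'$ now gives
$$\Big(\frac32\Big)^{h(B)}|\varphi_B|\le\mathbb E\Big[|\varphi_Q|\Big(\frac32\Big)^X\Big]\le\mathbb E\Big[\Big(1-\frac{w(Q)}2\Big)\Big(1+\frac X2\Big)\Big]\le1+\frac{\mathbb EX-\mathbb E\,w(Q)}2\le1.\qquad\blacksquare$$

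## 4. A differential inequality

**Lemma 2.** $\ |\varphi'(t)+\sigma^2t\,\varphi(t)|\le6\gamma t^2\,(2/3)^{h(A)}$.

*Proof.* Given $(\rho,I,J)$, choose $U$ uniformly from $[n]$ and, independently, $V$ uniformly from $[n]\setminus\{I\}$. Put
$$\rho'=\rho\circ(J\ V),\qquad\rho''=\rho'\circ(I\ U),\qquad\Delta=S(\rho)-S(\rho'').$$
Each of $\rho,\rho',\rho''$ is uniform and independent of $(I,J,U,V)$. We need two facts.

*(a) $D$ is independent of $\rho''$.* Since $I\notin\{J,V\}$, we have $\rho(I)=\rho''(U)$ and $\rho(J)=\rho''(V^*)$, where $V^*$ is the image of $V$ under $(I\ U)$. This transposition maps $[n]\setminus\{I\}$ onto $[n]\setminus\{U\}$. So, given $(I,J,\rho'')$, the pair $(U,V^*)$ is a uniform pair, and hence so is $(\rho(I),\rho(J))$. Thus $(I,J,\rho(I),\rho(J))$, which determines $D$, is independent of $\rho''$.

*(b) $\|\Delta\|_3\le2\|D\|_3$.* The difference $S(\rho)-S(\rho')$ vanishes if $V=J$. Given $V\ne J$, the pair $(J,V)$ is a uniform pair independent of $\rho$, so the difference has the law of $D$. The same argument applies to $S(\rho')-S(\rho'')$ with the pair $(I,U)$. Now use the triangle inequality in $L^3$.

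Identity (2) with $f(x)=\mathrm ie^{\mathrm itx}$ gives
$$\varphi'(t)=\frac{n-1}4\,\mathbb E\big[\mathrm iD(1-e^{-\mathrm itD})\,e^{\mathrm itS}\big].$$
By (3) and (a),
$$\sigma^2t\,\varphi(t)=\frac{n-1}4\,\mathbb E\big[tD^2e^{\mathrm itS(\rho'')}\big]=\frac{n-1}4\,\mathbb E\big[tD^2e^{-\mathrm it\Delta}\,e^{\mathrm itS}\big].$$
Adding these, we obtain
$$\varphi'(t)+\sigma^2t\,\varphi(t)=\frac{n-1}4\,\mathbb E\big[Ye^{\mathrm itS}\big], \tag{6}$$
where
$$Y=\mathrm iD\,(1-\mathrm itD-e^{-\mathrm itD})+tD^2(e^{-\mathrm it\Delta}-1).$$
Taylor's formula gives $|Y|\le t^2(\frac12|D|^3+D^2|\Delta|)$. By Hölder's inequality and (b),
$$\frac{n-1}4\,\mathbb E|Y|\le\frac52\,\gamma t^2. \tag{7}$$

Let $\mathcal F$ be generated by $I,J,U,V$ and the values of $\rho$ at these indices. The permutation $\rho''$ only rearranges these values, so $D$, $\Delta$ and $Y$ are $\mathcal F$-measurable. Let $B$ be the submatrix left after deleting the rows $I,J,U,V$ and the columns to which $\rho$ sends them. Given $\mathcal F$, the rest of $\rho$ is a uniform bijection from the rows of $B$ to its columns. At most four rows were deleted, so Lemma 1 and (4) give
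$$\big|\mathbb E[e^{\mathrm itS}\mid\mathcal F]\big|=|\varphi_B|\le(2/3)^{h(A)-2}=\frac94\,(2/3)^{h(A)}.$$
Condition on $\mathcal F$ in (6) and use (7). Since $\frac52\cdot\frac94<6$, the lemma follows. $\blacksquare$

## 5. Proof of the Theorem

A stratum with $n_k=1$ has $A_k=0$ and may be dropped. For the other strata, let $\varphi_k$, $\sigma_k^2$, $\gamma_k$ and $h_k=h(A_k)$ be the quantities defined above. Then $\sum_k\sigma_k^2=1$. Put $\Gamma=\sum_k\gamma_k$, which is positive by (3).

Let $|t|\le1/\Gamma$. By (5),
$$\sum_kh_k\ge\frac{t^2}8-\frac{\Gamma|t|^3}{24}\ge\frac{t^2}{12}.$$
The characteristic function of $W$ is $\psi=\prod_k\varphi_k$. By the product rule,
$$\psi'(t)+t\psi(t)=\sum_k\big(\varphi_k'(t)+\sigma_k^2t\,\varphi_k(t)\big)\prod_{l\ne k}\varphi_l(t).$$
In each term, apply Lemma 2 to the first factor and Lemma 1 to the others. Since $\log(3/2)>2/5$,
$$|\psi'(t)+t\psi(t)|\le6\Gamma t^2\,(2/3)^{\sum_kh_k}\le6\Gamma t^2e^{-t^2/30}.$$

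The function $e^{t^2/2}\psi(t)$ equals 1 at $t=0$ and has derivative $e^{t^2/2}(\psi'(t)+t\psi(t))$. Integrating, and using $s^2\le|t|s$ on $[0,|t|]$, we get for $|t|\le1/\Gamma$
$$|\psi(t)-e^{-t^2/2}|\le6\Gamma|t|\,e^{-t^2/2}\int_0^{|t|}s\,e^{7s^2/15}\,ds\le\frac{45}7\,\Gamma|t|\,e^{-t^2/30}.$$

Esseen's inequality with $T=1/\Gamma$ now gives
$$\sup_x|\mathbb P(W\le x)-\Phi(x)|\le\Big(\frac{45}7\sqrt{\frac{30}\pi}+\frac{24}{\pi\sqrt{2\pi}}\Big)\Gamma\le(19.87+3.05)\,\Gamma\le23\,\Gamma.$$
By (1), $\Gamma\le16\sum_kn_k^{-1}\sum_{i,j}|a^{(k)}_{ij}|^3$. Since $23\cdot16=368$, the Theorem is proved. $\blacksquare$
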